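# Construction sequences of 3-connected graphs in linear time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that a Barnette–Grünbaum construction, a removal sequence and a contraction sequence of a 3-connected graph can be computed in linear time. This gives a certifying linear-time test for 3-connectivity. We give a short, self-contained proof. Our algorithm grows a subdivision of a simple 3-connected graph by a single rule: add a chord or a tripod whose feet do not all lie on one subdivided edge. The tripods are read off from the first two lowpoints of a depth-first search, and one pointer per vertex suffices to order the additions. The algorithm can start from any prescribed subdivision of K₄.

## 1. Introduction

The input is a simple graph G with n ≥ 4 vertices and m edges. A *separator* is a set of at most two vertices whose deletion leaves a disconnected graph. A graph is *3-connected* if it has at least four vertices and no separator. For a vertex set U, let N(U) be the set of vertices outside U with a neighbour in U.

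The *BG-operations* of Barnette and Grünbaum on a loopless multigraph are:

1. Add an edge xy between two distinct vertices.
2. Subdivide an edge ab by a new vertex x, and add xy for an old vertex y ∉ {a,b}.
3. Subdivide two edges ab and cd, with {a,b} ≠ {c,d}, by new vertices x and y, and add xy.

To *smooth* a vertex of degree two is to replace it by an edge between its two neighbours. To *remove* an edge is to delete it and smooth each end that now has degree two. After contracting an edge we discard loops and merge parallel edges.

Let S be a subdivision of a 3-connected multigraph H. We call H the *skeleton* of S. The vertices of H are the *branch vertices* of S, and the paths replacing the edges of H are the *links* of S. A *BG-path* for S is a path that meets S exactly in its two ends and whose addition performs a BG-operation on the skeleton. Explicitly, if its ends lie on one link then they are the ends of that link, and its ends are not inner vertices of two parallel links.

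**Theorem.** There is a deterministic O(n+m)-time algorithm that returns a separator if G is not 3-connected, and otherwise returns all of the following.

- **(a)** A sequence of BG-paths that builds G from a K₄-subdivision S₀ ⊆ G. The subdivision S₀ may be prescribed in the input.
- **(b)** A sequence of BG-operations from K₄ to G in which every graph is simple and 3-connected.
- **(c)** A sequence of removals from G to K₄ through simple 3-connected graphs. Each removed edge xy satisfies |N(x)|, |N(y)| ≥ 3 and |N(x) ∪ N(y)| ≥ 5.
- **(d)** A sequence of contractions from G to K₄ through 3-connected graphs. Each contracted edge xy satisfies |N(x)|, |N(y)| ≥ 3.

Sequence (b) is a certificate of 3-connectivity that can be checked in O(m) time.

### Previous work

The existence of the contraction sequence is due to Tutte [12]. That of the construction and removal sequences is due to Barnette and Grünbaum [1] and Tutte [13]. Hopcroft and Tarjan [3] test 3-connectivity in linear time, but give no certificate for a positive answer. Schmidt [6] computed the sequences in O(n²) time and showed that a sequence of BG-paths exists from every prescribed S₀. He then obtained linear time [7], with a 42-page journal version [8].

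To my knowledge, this is the only previous linear-time method. It is used, for example, to compute Mondshein sequences [10], and Schmidt [9] asks explicitly for a simple replacement. Simpler certifying algorithms are known for 3-*edge*-connectivity, due to Mehlhorn, Neumann and Schmidt [4] and to Tsin [11]. They do not compute the sequences above.

### What is new

The time bound is Schmidt's. What is new is the algorithm and its proof.

The proof in [7] decomposes G into chains of five types and groups some of them into caterpillars, which may be good or bad. It restricts the intermediate subdivisions, analyses three exceptional configurations, and orders the additions using an algorithm for interval overlap graphs. We replace all of this by two observations.

- Each component of the unbuilt part of G has a canonical tripod. If the three feet of this tripod lie on a link, then so do all neighbours of the component (Lemma 4). Greedy addition therefore gets stuck only at a separator.
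- When a vertex becomes a branch vertex, it is enough to inspect one precomputed list of postponed additions (Lemma 5).

As a by-product, S₀ may be prescribed, whereas the algorithm of [7] derives its starting subdivision from its own search tree.

Several ingredients are borrowed. The two lowpoints come from [3]. A tripod on three branch vertices is the "expand" operation of [6]. Postponed additions are viewed as intervals in [7], and greedy addition with waiting lists appears in an O((n+m) log(n+m)) algorithm in [4]. Our pointer resembles one used for interval stabbing in [5]. The passage from (b) to (c) and (d) follows [6], and we prove it again.

We use without proof only depth-first search, bucket and radix sort, and Menger's theorem in its augmenting-path form.

## 2. Frames and pieces

We begin with a classical fact. Operations 2 and 3 behave as follows under contraction.

- **(C2)** After operation 2, contracting x into a gives the original graph together with the edge ay.
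- **(C3)** After operation 3, name the vertices so that d ∉ {a,b}. Contracting y into d gives the result of applying operation 2 to the edge ab and the vertex d.

**Lemma 1.** BG-operations preserve 3-connectivity.

*Proof.* This is clear for operation 1. After any operation, every vertex has at least three distinct neighbours. By (C2) and then (C3), it suffices to show that a graph J with this property is 3-connected whenever some contraction J/uv is.

Suppose X is a separator of J. If X contains both or neither of u and v, its image is a separator of J/uv. Otherwise, say u ∈ X and v ∉ X. Then v has a neighbour outside X, so J − X − v is still disconnected. Again the image of X is a separator of J/uv. ∎

A *frame* is a subgraph S ⊆ G that is a subdivision of a **simple** 3-connected graph. In a frame, a non-branch vertex lies on exactly one link, and two links share at most one vertex.

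A *piece* for S is a subgraph of G of one of two kinds.

- A *chord* is an edge outside S with both ends in S. Its *feet* are its ends.
- A *tripod* is a subdivided K₁,₃ that meets S exactly in its three leaves. Its *feet* are its leaves, and its *legs* are the three paths from its centre to its feet.

A piece is *blocked* if one link contains all its feet. Otherwise it is *free*.

**Lemma 2.** If Q is a free piece for a frame S, then S ∪ Q is a frame and arises from S by adding one or two BG-paths. Moreover, its skeleton arises from that of S by one or two BG-operations through simple graphs.

*Proof.* Suppose a path meets S exactly in its ends, and these ends lie on no common link. Since S has no parallel links, the path is a BG-path, and the new skeleton is simple. This settles the case of a chord.

Now let Q be a tripod with centre c and feet x, y, z.

*Case 1: some foot, say x, is not a branch vertex.* As Q is free, another foot, say y, is off the unique link through x. Add the x–y path of Q. Then c lies only on the new link, and z does not lie on it. Add the leg from c to z. The first paragraph applies to both additions.

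*Case 2: all feet are branch vertices.* Adding the x–y path of Q performs operation 1, and adding the remaining leg performs operation 2. The final skeleton is the old one with a new vertex c joined to x, y and z, so it is simple. The intermediate skeleton is simple unless xy is an edge of the old skeleton. In that case we can reach the same final skeleton through a simple graph: subdivide the old edge xy by c and add cz, and then add xy.

All these skeletons are 3-connected by Lemma 1. ∎

The links of S ∪ Q are the old links cut at the feet of Q, together with the chord Q or the three legs of Q.

A *bridge* of S is a chord or a component K of G − V(S). Its *attachments* are the ends of the chord or the vertices of N(K), respectively.

**Lemma 3.** Let S be a frame. Suppose that every component of G − V(S) has at least three attachments, and that each bridge has all its attachments on one link. If some link has an inner vertex, then the ends of that link form a separator of G. Otherwise S = G, and G is 3-connected.

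*Proof.* Let L be a link with ends a, b and at least one inner vertex. Let U consist of the inner vertices of L and all components of G − V(S) adjacent to them. A bridge attached to an inner vertex of L has all its attachments on L. Hence N(U) ⊆ {a,b}, and {a,b} separates U from the other branch vertices.

If every link is a single edge, there is no bridge: a component has too many attachments, and a chord would be parallel to an edge of S. So G equals S, which equals its own skeleton. ∎

## 3. One tripod for each component

Whenever a step below finds a separator, the algorithm returns it and stops.

### The first frame

The neighbourhood of a vertex of degree at most two is a separator, so assume that all degrees are at least three.

If S₀ is not prescribed, choose a vertex z. The graph G − z has minimum degree at least two, so a walk finds a cycle C in it. By Menger's theorem, at most three augmenting-path searches find one of the following:

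- three paths from z to C that pairwise share only z and meet C only in their last vertices;
- a set of at most two vertices, not containing z, that meets every path from z to C.

In the first case the paths and C form a K₄-subdivision S₀. In the second case the set is a separator. This takes O(n+m) time.

### Search trees

Treat each component K of G − V(S₀) separately, and put A = N(K). If |A| ≤ 2, then A is a separator. Otherwise choose a triple F ⊆ A such that

> (∗) every subpath of a link of S₀ that contains F also contains A.

If A consists of branch vertices, any triple will do. Otherwise let x ∈ A be an inner vertex of a link L. If some y ∈ A is off L, take any triple containing x and y. If A lies on L, take any triple containing the first and last vertices of A along L.

Write F = {f₁, f₂, ρ}. Let T be a depth-first search tree of G[K ∪ {ρ}] rooted at ρ. Since K is connected, ρ has exactly one child. Order A ∪ K as follows:

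> f₁ < f₂ < (the vertices of A ∖ F) < ρ < (the vertices of K in preorder).

For w ∈ K, let p(w) be its parent and D(w) its set of descendants, including w. Every edge of a graph joins an ancestor and a descendant in a depth-first search tree. So each vertex of N(D(w)) lies in A or is a proper ancestor of w. The largest vertex of N(D(w)) is p(w).

If |N(D(w))| ≤ 2, this set is a separator, because D(w) avoids S₀ and S₀ has at least four vertices. Otherwise let low₁(w) and low₂(w) be its two smallest vertices. Then

> low₁(w) < low₂(w) < p(w).

These values are computed bottom-up. Among the neighbours of w and the two values of each child of w, take the two smallest distinct vertices below p(w). If there are fewer than two, we have found the separator N(D(w)). With lowᵢ(w) we store an edge eᵢ joining it to a vertex uᵢ ∈ D(w).

All the work for K uses only edges with an end in K, so the total over all components is linear.

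### The tripods

For w ∈ K, let c be the lowest common ancestor of u₁ and u₂. Define Q(w) to be the subdivided K₁,₃ with centre c and the following legs:

- the tree path from p(w) down to c;
- for i = 1, 2, the tree path from c down to uᵢ, followed by eᵢ.

Its leaves are low₁(w), low₂(w) and p(w). All its other vertices lie in D(w).

Call a path of T *vertical* if it joins a vertex to one of its descendants. Each leg is a vertical path, possibly followed by an edge to a vertex smaller than all others on the leg. Therefore:

> (∗∗) deleting the smallest vertex from a subpath of a leg leaves a vertical path, or nothing.

The algorithm starts with S = S₀ and adds only free chords and free tripods Q(w). It maintains the invariant that p(w) ∈ V(S) for every w ∈ V(S) ∖ V(S₀).

Under this invariant, the components of G − V(S) are exactly the sets D(w) with w ∉ V(S) and p(w) ∈ V(S). Indeed, each such set is connected, avoids S and has all its neighbours in S, and these sets cover V(G) ∖ V(S). For each of them, Q(w) is a tripod for S, and adding it preserves the invariant.

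Thus every bridge has an associated piece: the chord itself, or Q(w) for the component D(w). We call these pieces *pending*.

**Lemma 4.** If a link L of S contains the feet of a pending piece, then L contains all attachments of the corresponding bridge.

*Proof.* This is trivial for a chord, so let the piece be Q(w). Since L has at least three vertices, it is a subpath of a link of S₀ or of a leg added earlier.

Suppose first that p(w) ∈ V(S₀). Then p(w) = ρ and D(w) = K, and the feet are the vertices of F. A leg contains at most one vertex of S₀, so L is a subpath of a link of S₀. Now apply (∗).

Otherwise p(w) ∈ K, so L is a subpath of a leg built from the same tree T. The smallest vertex of L is neither low₂(w) nor p(w), because L contains low₁(w). By (∗∗), both of these vertices belong to T, and L contains the tree path between them.

Every attachment other than low₁(w) lies between low₂(w) and p(w) in our order. As low₂(w) ≥ ρ, such an attachment belongs to T and is therefore an ancestor of w. So it lies on that tree path. ∎

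We now have a correct greedy algorithm: **add free pending pieces, in any order, until none is left.** By Lemma 2, S remains a frame. By Lemmas 4 and 3, the final frame either exhibits a separator or equals G, in which case G is 3-connected. It remains to find the free pieces quickly.

## 4. Finding the free pieces

A piece is *born* when it becomes pending, and it stays pending until it is added. Pieces are born at the start and when a tripod is added. In the latter case, each newborn piece has a foot among the new vertices of S.

Call the six links of S₀ and the legs of all added tripods *tracks*. A track is a fixed path, which may later be cut into several links. Each non-branch vertex of S is an inner vertex of exactly one track. If a piece is blocked at birth, its feet lie on a unique link, and this link is a track that has just been created.

Adding a piece cannot put all feet of another pending piece on a new leg, since a new leg has only one old vertex. Nor can it put them on a new chord, since G is simple. So a link containing the feet of a pending piece is a subpath of a link that contained them at its birth. This has two consequences.

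- A piece that is born free stays free.
- Suppose a piece is born blocked on a track v₀v₁…vₜ, and its first and last feet on the track are vᵢ and vⱼ. Call [i,j] its *span*. The piece is free exactly when some vₖ with i < k < j is a branch vertex.

### Registering and releasing

We keep a list *Ready* of free pieces. To *register* a batch of newborn pieces, put the free ones into Ready, and set up the following data for each new track v₀…vₜ.

- For each i, the waiting list W(i) holds the pieces with span [i,j] on this track, in order of decreasing j.
- For 0 < k < t, the pointer λ(k) is the largest i such that some span [i,j] on this track satisfies i < k < j. It is undefined if there is no such span.

The pointers are computed once and never updated.

To *release at* an inner vertex vₖ of a track, move every piece of W(λ(k)) with j > k to Ready. If λ(k) is undefined, do nothing.

> **Algorithm.**
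>
> 1. Compute S₀, the search trees and the lowpoints. Set S = S₀ and register the pending pieces.
> 2. While Ready is not empty:
>    - take a piece Q out of Ready and add it to S;
>    - release at each foot of Q that has just become a branch vertex;
>    - register the newborn pieces.
> 3. If some link of S has an inner vertex, return its ends as a separator. Otherwise return the sequence of added pieces.

**Lemma 5.** Every piece in Ready is free. When the loop ends, every pending piece is blocked.

*Proof.* A piece enters Ready either because it is born free or because a branch vertex lies strictly inside its span. In both cases it stays free until it is added.

Suppose that a free piece R is still waiting when the loop ends, and let [i,j] be its span. Choose the smallest k with i < k < j such that vₖ is a branch vertex. By the definition of λ, we have i ≤ λ(k) < k, and some piece R′ has span [λ(k), j′] with j′ > k.

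The piece R′ entered Ready no later than the release at vₖ. Ready is now empty, so R′ has been added, and its foot at position λ(k) is a branch vertex. The minimality of k forces λ(k) = i. But then the release at vₖ would have moved R to Ready, a contradiction. ∎

So the algorithm is an instance of the greedy algorithm of Section 3, and its answer is correct.

### Running time

A tripod Q(w) is built only when it is added, by walking up from u₁ and u₂ to w. This takes time proportional to its size. Until then we need only its feet.

Newborn chords and tripods are found by scanning the adjacency lists of the vertices that have just entered S. Each list is scanned once for this purpose.

A registration involves at most six tracks. For each track in turn, write the positions on its vertices. We can then test in constant time whether a newborn piece has all its feet on the track, and find its span. A bucket sort by j produces the lists W(i).

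To compute λ, sweep k = 1, …, t−1 with a stack. At step k:

1. Push all spans that start at k−1.
2. Pop while the top span ends at or before k.
3. Let λ(k) be the start of the top span, if there is one.

This is correct because the stack is ordered by start, and a popped span has no position k′ ≥ k in its interior. Registration thus takes time linear in the length of the new tracks plus the number of newborn pieces.

A release removes a prefix of one list, so it costs O(1) plus the number of pieces moved. The tracks are edge-disjoint, and at most m pieces are born. The total time is therefore O(n+m).

## 5. Reading off the sequences

Suppose the algorithm ends with S = G. Let H₀ = K₄, H₁, …, H_q = G be the skeletons of the successive frames.

**Proof of (a).** Lemma 2 splits each piece into BG-paths. We only need to determine which case of its proof applies, and how to name the feet.

Process the pieces in reverse order, keeping the current skeleton in doubly linked adjacency lists. In Hₛ, the last piece is a single edge or a vertex of degree three. Deleting it leaves Hₛ₋₁ with at most three subdividing vertices, namely the feet that were not yet branch vertices. From such a foot we find, in constant time, the ends of its link and the other feet on that link. This determines the case and the names x, y, z. Smoothing these feet gives Hₛ₋₁.

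We obtain the BG-paths in linear total time, together with the corresponding operations written in terms of vertex names.

**Proof of (b).** By Lemma 2, the only remaining task is to decide, in each occurrence of Case 2, whether xy is already an edge.

The operations just found create O(m) edges in total. Radix sort their pairs of ends, and give each distinct pair a counter. Replay the operations from K₄, with each counter holding the current multiplicity of its edge. Each question then takes constant time. Where xy is already present, use the alternative pair of operations from Lemma 2.

**Checking the certificate.** The same replay checks a claimed sequence (b). For each operation, test that its new vertices are new, that its old vertices and subdivided edges exist, and that the required vertices or pairs are distinct. At the end, compare the result with G. This takes linear time, and by Lemma 1 it proves that G is 3-connected. A separator is checked by one graph search.

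**Proof of (c).** Reverse (b). Removing the edge xy added by an operation undoes that operation, since exactly the new vertices drop to degree two.

The graph before the removal is 3-connected, so |N(x)|, |N(y)| ≥ 3. It is simple and has more than six edges, so it has at least five vertices. If |N(x) ∪ N(y)| ≤ 4, then N({x,y}) would have at most two vertices and would separate {x,y} from a fifth vertex. Hence |N(x) ∪ N(y)| ≥ 5.

**Proof of (d).** Start with M = G and go through (b) in reverse.

- For operation 1, do nothing.
- For operation 2, contract x into a in M.
- For operation 3, with d ∉ {a,b}, contract y into d and then x into a.

By (C2) and (C3), after each reversed operation M contains the corresponding graph of (b) as a spanning subgraph. Between the two contractions for operation 3, it has a spanning subgraph obtained from a 3-connected graph by operation 2.

Hence every edge we contract is present, and M is always 3-connected. In particular, every vertex of M has at least three neighbours. At the end M has four vertices, so M = K₄. The pairs to contract are read directly from (b), so M itself need not be maintained. This completes the proof of the Theorem. ∎

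## 6. Edge-connectivity

As in [7], the reduction of Galil and Italiano [2] gives a further consequence.

**Corollary.** There is a linear-time certifying test for 3-edge-connectivity.

*Proof.* If some vertex has degree at most two, its edges form a cut. Otherwise build a simple graph G′ on V(G) ∪ E(G) as follows. For each v ∈ V(G), take a wheel with hub v whose rim vertices are the edges at v, in adjacency-list order. The graph G′ has size O(m).

Let X be a set of at most two vertices of G′. Each wheel stays nonempty and connected after deleting X. The wheels of u and v then meet exactly when uv is an edge of G that is not in X. So G′ − X is connected if and only if G − (X ∩ E(G)) is connected.

Apply the Theorem to G′. A separator of G′ gives a cut of at most two edges in G. A certificate for G′ certifies that G is 3-edge-connected, since the checker can rebuild G′. ∎
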